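\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={160mm,240mm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Divisibility of Codes on and near the Griesmer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^f$ with $p$ prime. Ward's conjecture, recently proved by G.~Zhang and by Deng and W.~Zhang, states that a $q$-ary Griesmer code with $p^e\mid d$ and $e\ge f$ is $p^{e-f+1}$-divisible. We prove an inequality for all linear codes which contains both this theorem and the Griesmer bound $n\ge g_q(k,d)$: if an $[n,k,d]_q$ code has a nonzero codeword of weight $w$, then $n\ge g_q(k,d-(q-1)i)+qi$ for every $0\le i<q^{k-1}$ such that $p\nmid\binom{w-1-(q-1)i}{i}$. It follows that if $n\le g_q(k,d)+s$ and $p^e\mid d$, then every weight is congruent modulo $p^{e-f+1}$ to a sum of $s$ terms $xp^j$ with $0\le x<q$. We also obtain congruences for Griesmer codes when $p^e\nmid d$, with a best possible criterion over prime fields. For instance, $\binom{w-1}{d-1}$ is odd for every nonzero weight $w$ of a binary Griesmer code. For $q=2,3$, fixed $k$ and $w-d$, and large $d$, we determine the least length of a code with a codeword of weight $w$. For $q=8$ we show that our bound is not always attained.
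\end{abstract}

\noindent\textbf{MSC 2020.} 11T71; 94B05, 94B65, 51E20\\
\textbf{Keywords.} Griesmer bound, Divisible code, Griesmer defect, Polynomial method.

\section{Introduction}

Throughout, $q=p^f$ is a power of a prime $p$. Following Ward \cite{Ward81}, a linear code over $\F_q$ is \textit{$\Delta$-divisible} if each of its weights is a multiple of $\Delta$. Restrictions of this kind are a standard first step in classifying optimal codes or in excluding a set of parameters. A main source of them is equality in the following bound.

\begin{theorem}[The Griesmer Bound \cite{Griesmer,SS}]\label{thm:griesmer}
The length of an $[n,k,d]_q$ code satisfies
\[
n\ge g_q(k,d):=\sum_{t=0}^{k-1}\left\lceil\frac{d}{q^t}\right\rceil .
\]
\end{theorem}

A code with $n=g_q(k,d)$ is a \textit{Griesmer code}. For a Griesmer code over the prime field $\F_p$, every power of $p$ dividing $d$ divides all the weights. This is due to Dodunekov and Manev \cite{DM} for $p=2$ and to Ward \cite{Ward98} in general. In 2001, Ward \cite[Conjecture 10]{Ward01} conjectured that over $\F_q$ at most a factor $q/p$ is lost. Deng, Huang and Xiang obtained two partial results.

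\begin{theorem}[\cite{DHX}]\label{thm:dhx}
A $[g_q(k,d),k,d]_q$ code with $p^e\mid d$ is divisible by $p^{\lfloor e/f\rfloor}$ and by $\lceil p^{e-(f-1)(q-2)}\rceil$.
\end{theorem}

Two proofs of the full conjecture appeared in October 2026. (An earlier unpublished proof has been attributed to X.~Liu; see the account in \cite{Zhang}.)

\begin{theorem}[G.~Zhang \cite{Zhang}; Deng and W.~Zhang \cite{DZ}]\label{thm:ward}
A $[g_q(k,d),k,d]_q$ code with $p^e\mid d$ and $e\ge f$ is $p^{e-f+1}$-divisible.
\end{theorem}

Zhang and Liang \cite[Theorem 2]{ZL} then showed that the exponent $e-f+1$ is best possible whenever $f\le e<f(k-1)$. What remains to be improved in Theorem \ref{thm:ward} is therefore its hypotheses. It gives no information if the code has one coordinate more than the Griesmer bound, or if $q\nmid d$.

Our main result needs neither hypothesis. We write $[n,k,\ge d]_q$ for a linear code whose minimum distance is at least $d$, where $k,d\ge1$. The formulas defining $g_q(k,x)$ and $\binom xi=x(x-1)\cdots(x-i+1)/i!$ will be used for all integers $x$.

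\begin{theorem}\label{thm:main}
Let $w$ be the weight of a nonzero codeword in an $[n,k,\ge d]_q$ code. If $0\le i<q^{k-1}$ and $p\nmid\binom{w-1-(q-1)i}{i}$, then
\begin{equation}\label{eq:main}
n\ge g_q\bigl(k,d-(q-1)i\bigr)+qi+\left\lfloor\frac{w-d}{q^{k-1}}\right\rfloor .
\end{equation}
\end{theorem}

The choice $i=0$ gives the Griesmer bound. Other choices give divisibility. The next theorem extends Theorem \ref{thm:ward} to codes of any length.

\begin{theorem}\label{thm:defect}
Let $C$ be an $[n,k,\ge d]_q$ code with $n\le g_q(k,d)+s$, and let $e\ge f$. Suppose that $p^e\mid d$ or, more generally, that $p^e\le\delta q^m$, where $\delta q^m$ is the lowest nonzero term in the base-$q$ expansion of $d$. Then each weight $w$ of $C$ satisfies
\[
w\equiv x_1p^{j_1}+\cdots+x_sp^{j_s}\pmod{p^{e-f+1}}
\]
for some integers $j_t\ge0$ and $0\le x_t<q$.
\end{theorem}

For $s=0$ the sum is empty, and we recover Theorems \ref{thm:dhx} and \ref{thm:ward} by a proof that uses neither. The weaker hypothesis $p^e\le\delta q^m$ was known to suffice when $s=0$ and $k=m+2$, by work of Landjev and Vandendriessche \cite{LV}. When $q=p$ and $k>e$, all residues permitted by Theorem \ref{thm:defect} occur (Remark \ref{rem:sharp}).

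We turn to Griesmer codes with arbitrary $d$. Let $r$ be the least nonnegative residue of $-d$ modulo $\Delta$. Adapting a term of Landjev and Rousseva \cite{LR}, we call an $[n,k,d]_q$ code \textit{quasi-divisible modulo $\Delta$} if each weight is congruent to one of $0,-1,\ldots,-r$ modulo $\Delta$. If $\Delta\mid d$, this is $\Delta$-divisibility.

\begin{theorem}\label{thm:quasi}
Write $d-1=\sum_t b_tp^t$ with $0\le b_t<p$.
\begin{enumerate}
\item If $p^e\mid d+r$, where $e\ge f$ and $0\le r<p^{e-f}$, then every $[g_q(k,d),k,d]_q$ code is quasi-divisible modulo $p^{e-f+1}$.
\item Let $q=p$ and $j\ge1$, and let $l$ be the largest index below $j$ with $b_l\ne0$. If $b_l+b_j\ge p-1$, then every $[g_p(k,d),k,d]_p$ code is quasi-divisible modulo $p^j$.
\item In the notation of part 2, suppose that $b_l+b_j<p-1$ and $k\ge j+2$. If $d$ is large enough in terms of $p$ and $k$, then some $[g_p(k,d),k,d]_p$ code is not quasi-divisible modulo $p^j$.
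\end{enumerate}
\end{theorem}

If the index $l$ does not exist, then quasi-divisibility modulo $p^j$ is an empty condition. Part 1 with $r=0$ is again Theorem \ref{thm:ward}.

\begin{example}
The parameters $[11,6,5]_3$ of the ternary Golay code meet the Griesmer bound, and $3\nmid d$. Since $d-1=1+1\cdot3$, part 2 excludes the weights $7$ and $10$. The remaining values $5,6,8,9,11$ are exactly the nonzero weights of the Golay code.
\end{example}

\begin{example}
For a Griesmer code over $\F_9$ with $d\equiv36\pmod{81}$, Theorem \ref{thm:ward} gives the divisor $3$. Since $3^3\le36$, Theorem \ref{thm:defect} gives the divisor $9$.
\end{example}

Finally, we ask whether Theorem \ref{thm:main} is the only restriction on a single weight. Let $n_q(k,d;w)$ be the least length of an $[n,k,\ge d]_q$ code with a codeword of weight $w\ge d$. Let $g_q(k,d;w)$ be the largest lower bound for it provided by Theorem \ref{thm:main}.

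\begin{theorem}\label{thm:exact}
Let $q\in\{2,3\}$, and fix $k$ and $w-d\ge0$. Then $n_q(k,d;w)=g_q(k,d;w)$ for all sufficiently large $d$. For $q=2$ the common value is
\[
g_2(k,d)+c+\left\lfloor\frac{w-d}{2^{k-1}}\right\rfloor,
\]
where $c$ is the number of positions $0\le t\le k-2$ in which $d-1$ and $w-d$ both have binary digit $1$. This expression is a lower bound for $n_2(k,d;w)$ for every $d$. In particular, $\binom{w-1}{d-1}$ is odd for each nonzero weight $w$ of a binary Griesmer code.
\end{theorem}

The ternary value is the right-hand side in Proposition \ref{prop:prime}. Theorem \ref{thm:exact} does not extend to all fields: Proposition \ref{prop:eight} gives a counterexample for $q=8$.

Earlier bounds involving a second weight include those of McEliece and Solomon \cite{MS}, for codes with a word of large weight, and the congruence of Ball and Blokhuis \cite{BB} relating $n,k,d$ and the maximum weight. Our proof also has predecessors. Symmetric functions in the $(q-1)$-st powers of the coordinate forms were used in \cite[Proposition 13]{Ward01} and in \cite{DZ}, together with induction on shortened subcodes. In place of that induction we use polynomials vanishing to high order on $\F_q^k$, as in Bruen \cite{Bruen} and Ball and Serra \cite{BS}, and substitute into them the power series inverse to $Y-Y^q$. For $q=2$ its coefficients are the Catalan numbers modulo $2$. Catalan numbers also arise in the work of Sauermann and Wigderson \cite{SW} on high-order vanishing on the hypercube, a problem treated in positive characteristic by Menezes \cite{Menezes}.

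Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:div} derives the restrictions on weights from it. The matching constructions are in Section \ref{sec:geom}, and the example over $\F_8$ is in Section \ref{sec:summary}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digits and Binomial Coefficients}

Let $v_k=(q^k-1)/(q-1)$. We denote by $S_q(x)$ the base-$q$ digit sum of $x\ge0$, and by $x\bmod m$ the least nonnegative residue. A sum of $N$ powers of $q$ has digit sum at most $N$. We write $x\preceq_q y$ if no base-$q$ digit of $x$ exceeds the corresponding digit of $y$. Clearly $x\preceq_p y$ implies $x\preceq_q y$.

The identity $(1+T)^p=1+T^p$ in $\F_p[[T]]$ gives Lucas' theorem in the form
\[
\binom{px+x_0}{pi+i_0}\equiv\binom xi\binom{x_0}{i_0}\pmod p
\qquad(x\in\mathbb Z,\ i\ge0,\ 0\le x_0,i_0<p).
\]
Thus, for $0\le i<p^L$, we have $p\nmid\binom xi$ if and only if $i\preceq_p(x\bmod p^L)$. Since
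\[
\binom{w-1-(q-1)i}{i}=(-1)^i\binom{qi-w}{i},
\]
we may use either coefficient in Theorem \ref{thm:main}. We call $i$ \textit{admissible for $w$} if $0\le i<q^{k-1}$ and $p\nmid\binom{qi-w}{i}$.

Summing over the digits of $x$, we find
\begin{equation}\label{eq:floors}
\sum_{t=0}^{k-1}\left\lfloor\frac{x}{q^t}\right\rfloor=\frac{qx-S_q(x)}{q-1}\qquad(0\le x<q^k).
\end{equation}
Given $k$ and $d$, put
\[
\gamma=\lceil d/q^{k-1}\rceil,\qquad D=\gamma q^{k-1}-d=(-d)\bmod q^{k-1}.
\]
Then \eqref{eq:floors} with $x=D$ gives
\begin{equation}\label{eq:g}
g_q(k,d)=\gamma v_k-\frac{qD-S_q(D)}{q-1}.
\end{equation}
For $0\le i<q^{k-1}$, the same computation applies to $x=D+(q-1)i<q^k$, and so
\begin{equation}\label{eq:gi}
g_q\bigl(k,d-(q-1)i\bigr)+qi=g_q(k,d)+\frac{S_q(D+(q-1)i)-S_q(D)}{q-1}.
\end{equation}

\subsection{The Geometric Setting}

The nonzero columns of a generator matrix $G$ form a multiset $\M$ of points of $\PG(k-1,q)$. For $0\ne a\in\F_q^k$, the weight $\wt(aG)$ counts, with multiplicity, the points of $\M$ outside the hyperplane $a^\perp$. A hyperplane contains $v_{k-1}$ points and misses $q^{k-1}$ points. We need one standard fact about Griesmer codes; compare \cite{DHX}.

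\begin{lemma}\label{lem:maxweight}
The weights of a $[g_q(k,d),k,d]_q$ code are at most $\gamma q^{k-1}$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. The codewords vanishing at a point $P$ give a code of dimension $k-1$, distance at least $d$ and length $g_q(k,d)-\M(P)$. By Theorem \ref{thm:griesmer}, $\M(P)\le\gamma$. Now sum over the points outside a hyperplane.
\end{proof}

\section{The Algebraic Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The Artin--Schreier Series}

In $\F_p[[T]]$, let
\[
\phi(T)=T+T^q+T^{q^2}+\cdots,\qquad \psi(T)=\phi(T)/T=1+T^{q-1}+T^{q^2-1}+\cdots .
\]
The series $\phi$ is $\F_q$-linear, and
\begin{equation}\label{eq:phi}
\phi-\phi^q=T,\qquad 1-\phi^{q-1}=\psi^{-1},\qquad \psi(\alpha T)=\psi(T)\quad(\alpha\in\F_q^\times).
\end{equation}
The first lemma is a characteristic $p$ form of the classical formula for powers of the Fuss--Catalan series.

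\begin{lemma}\label{lem:psi}
For every integer $y$, we have $\psi(T)^y=\sum_{i\ge0}\binom{y+qi}{i}T^{(q-1)i}$.
\end{lemma}

\begin{proof}
All exponents in $\psi^y$ are multiples of $q-1$. Let $c(y,i)$ be the coefficient of $T^{(q-1)i}$. Multiplying $\psi=1+T^{q-1}\psi^q$ by $\psi^y$, we get
\[
c(y+1,i)=c(y,i)+c(y+q,i-1)\qquad(i\ge1).
\]
Together with $c(y,0)=1$ and $c(0,i)=0$ for $i\ge1$, this determines $c(y,i)$, by induction on $i$ and then on $|y|$. The numbers $\binom{y+qi}{i}$ satisfy the same recurrence by Pascal's rule. They have the same initial values modulo $p$, because $\binom{qi}{i}=q\binom{qi-1}{i-1}$.
\end{proof}

A polynomial $P$ \textit{vanishes to order at least $\mu$} at $y\in\F_q^k$ if $P(y+X)$ has no term of degree less than $\mu$. Degrees are total degrees.

\begin{lemma}\label{lem:key}
Let $\mu\ge0$ and $\sigma$ be integers. Suppose that $0\ne P\in\F_q[Y_1,\ldots,Y_k]$ has degree at most $q\mu+\sigma$ and vanishes to order at least $\mu$ at every point of $\F_q^k$. Then each monomial of the power series $P(\phi(Z_1),\ldots,\phi(Z_k))$ has degree $\mu+h$ for some $h\ge0$ with $S_q(h)\le\sigma$.
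\end{lemma}

\begin{proof}
Consider the products $\prod_j(Y_j-Y_j^q)^{\alpha_j}Y_j^{\beta_j}$ with $\alpha_j\ge0$ and $0\le\beta_j<q$. Up to sign, their homogeneous parts of top degree run exactly once through all monomials. Hence
\[
P=\sum_\alpha P_\alpha(Y)\prod_{j=1}^k(Y_j-Y_j^q)^{\alpha_j},
\]
where $P_\alpha$ has degree less than $q$ in each variable, and $q|\alpha|+\deg P_\alpha\le q\mu+\sigma$ whenever $P_\alpha\ne0$. Here $|\alpha|=\sum_j\alpha_j$.

Let $\nu$ be the least value of $|\alpha|$ with $P_\alpha\ne0$. Such a $P_\alpha$ is nonzero at some $y\in\F_q^k$. Substituting $Y=y+X$ turns $Y_j-Y_j^q$ into $X_j-X_j^q$. So the part of degree $\nu$ of $P(y+X)$ is $\sum_{|\alpha|=\nu}P_\alpha(y)X^\alpha\ne0$. It follows that $\nu\ge\mu$.

Now substitute $Y_j=\phi(Z_j)$, so that $Y_j-Y_j^q$ becomes $Z_j$. Each monomial arising from the summand indexed by $\alpha$ has degree $|\alpha|$ plus a sum of at most $\deg P_\alpha$ powers of $q$. If this degree is $\mu+h$, then $h\ge0$ and
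\[
S_q(h)\le(|\alpha|-\mu)+\deg P_\alpha\le q(|\alpha|-\mu)+\deg P_\alpha\le\sigma.\qedhere
\]
\end{proof}

\subsection{The Polynomial of a Code}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k=1$ the assertion is $n\ge w$, so let $k\ge2$. Let $\ell_1,\ldots,\ell_n$ be the linear forms given by the columns of a generator matrix $G$, and choose $a$ with $\wt(aG)=w$. Let $m_1,\ldots,m_{v_k}$ represent the nonzero linear forms on $\F_q^k$ up to scalars. Put
\[
\Pi(Y)=\prod_{t=1}^{v_k}m_t(Y),\qquad
P(Y)=\Pi(Y)^\gamma\prod_{j=1}^n\bigl(1-\ell_j(Y)^{q-1}\bigr).
\]

\noindent\textbf{The First Step.} We check the hypotheses of Lemma \ref{lem:key} with
\[
\mu=d+\gamma v_{k-1},\qquad \sigma=(q-1)n-qd+\gamma .
\]
At a point $y\ne0$, exactly $v_{k-1}$ of the forms $m_t$ vanish, and so do $\wt(yG)\ge d$ of the factors $1-\ell_j^{q-1}$. Thus $P$ vanishes to order at least $\mu$ at $y$. At the origin its order is $\gamma v_k=\mu+D\ge\mu$. Also $\deg P\le\gamma v_k+(q-1)n=q\mu+\sigma$. Note that by \eqref{eq:g},
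\begin{equation}\label{eq:sigma}
\sigma=S_q(D)+(q-1)\bigl(n-g_q(k,d)\bigr).
\end{equation}

\noindent\textbf{The Second Step.} We prove \eqref{eq:main} without its last term. Every linear form $\ell$ over $\F_q$ satisfies $\ell(\phi(Z_1),\ldots,\phi(Z_k))=\phi(\ell(Z))$. By \eqref{eq:phi},
\[
P(\phi(Z_1),\ldots,\phi(Z_k))=\Pi(Z)^\gamma\,\Psi(Z),\qquad
\Psi(Z)=\prod_{t=1}^{v_k}\psi(m_t(Z))^\gamma\prod_{j=1}^n\psi(\ell_j(Z))^{-1}.
\]
Set $Z=Ta$ in $\Psi$. The series $\psi(\ell(Ta))$ is $1$ if $\ell(a)=0$, and is $\psi(T)$ otherwise. Therefore
\[
\Psi(Ta)=\psi(T)^{\gamma q^{k-1}-w}.
\]
By Lemma \ref{lem:psi}, the coefficient of $T^{(q-1)i}$ in this series is $\binom{\gamma q^{k-1}-w+qi}{i}$. It is nonzero modulo $p$, since $i<q^{k-1}$ and $p\nmid\binom{qi-w}{i}$. So $\Psi(Z)$ has a nonzero homogeneous part of degree $(q-1)i$. As $\Pi^\gamma$ is a nonzero homogeneous polynomial of degree $\mu+D$, the product $\Pi^\gamma\Psi$ has a nonzero part of degree $\mu+D+(q-1)i$. Lemma \ref{lem:key} yields
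\[
S_q\bigl(D+(q-1)i\bigr)\le\sigma .
\]
By \eqref{eq:gi} and \eqref{eq:sigma}, this is the inequality $n\ge g_q(k,d-(q-1)i)+qi$.

\medskip
\noindent\textbf{The Third Step.} Let $\lambda=\lfloor(w-d)/q^{k-1}\rfloor$, and append to $G$ exactly $q\lambda$ copies of each point of $a^\perp$. The nonzero multiples of $a$ still give weight $w\ge d+\lambda q^{k-1}$, and all other nonzero weights increase by $\lambda q^{k-1}$. The new code has length $n+\lambda v_k-\lambda$ and distance at least $d+\lambda q^{k-1}$. Applying the second step to it, we obtain
\[
n+\lambda v_k-\lambda\ge g_q\bigl(k,d-(q-1)i\bigr)+\lambda v_k+qi,
\]
which is \eqref{eq:main}.
\end{proof}

\section{Restrictions on the Weights}\label{sec:div}

We will mostly use Theorem \ref{thm:main} in the following form.

\begin{corollary}\label{cor:digit}
Let $w$ be a nonzero weight of an $[n,k,\ge d]_q$ code. If $i$ is admissible for $w$ and $(q-1)i\preceq_q d-1$, then
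\[
n-g_q(k,d)\ge\frac{S_q((q-1)i)}{q-1}+\left\lfloor\frac{w-d}{q^{k-1}}\right\rfloor .
\]
\end{corollary}

\begin{proof}
Put $M=(q-1)i$. There is no borrow in the base-$q$ subtraction $(d-1)-M$. Since $\lceil x/q^t\rceil=1+\lfloor(x-1)/q^t\rfloor$, we get $\lceil(d-M)/q^t\rceil=\lceil d/q^t\rceil-\lfloor M/q^t\rfloor$ for all $t$. By \eqref{eq:floors}, $g_q(k,d-M)+qi=g_q(k,d)+S_q(M)/(q-1)$.
\end{proof}

\subsection{Codes near the Griesmer Bound}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
The integers $d$ and $\delta q^m$ have the same $p$-adic valuation, so $p^e\mid d$ does imply $p^e\le\delta q^m$. Assume the latter. Then $p^e<q^{m+1}$, so $p^{e-f+1}$ divides $q^m$ and hence $d$. The base-$q$ digits of $d-1$ are $q-1$ below position $m$ and $\delta-1$ in position $m$. Hence
\begin{equation}\label{eq:dominate}
M\preceq_q d-1\qquad\text{for all }0\le M<p^e.
\end{equation}

Consider the positions among $0,\ldots,e-f$ in which $w$ has a nonzero base-$p$ digit. If there are none, we are done. Otherwise let $j_1$ be the first of them, and let $j_{t+1}$ be the first which is at least $j_t+f$, for as long as one exists. This gives $j_1<\cdots<j_N$. With $x_t=\lfloor w/p^{j_t}\rfloor\bmod q$, we have $p\nmid x_t$ and
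\[
w\equiv x_1p^{j_1}+\cdots+x_Np^{j_N}\pmod{p^{e-f+1}}.
\]
It suffices to prove $N\le s$.

Let $L=\min\{e-f+1,f(k-1)\}$, let $N'$ be the number of $t$ with $j_t<L$, and put $i=\sum_{t\le N'}p^{j_t}<p^L$. Then
\[
qi-w\equiv\sum_{t\le N'}(q-x_t)p^{j_t}\pmod{p^L}.
\]
The summands occupy disjoint blocks of $f$ digits, and $p\nmid q-x_t$. So $i$ is admissible for $w$ by Lucas' theorem.

In base $p$, the number $(q-1)i$ consists of $N'$ disjoint blocks of $f$ consecutive digits $p-1$, all below position $e$. A block meets each residue class of positions modulo $f$ once, so $S_q((q-1)i)=N'(q-1)$. Moreover, $w-d\equiv w\pmod{p^{e-f+1}}$, so $w-d$ has at least $N-N'$ nonzero digits in positions $f(k-1)$ and above. By \eqref{eq:dominate} and Corollary \ref{cor:digit},
\[
s\ge N'+\left\lfloor\frac{w-d}{q^{k-1}}\right\rfloor\ge N'+(N-N')=N.\qedhere
\]
\end{proof}

\subsection{Griesmer Codes with Arbitrary Minimum Distance}

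\begin{proof}[Proof of Theorem \ref{thm:quasi}, parts 1 and 2]
In part 1 put $j=e-f+1$; the hypothesis then says that $b_{j-1}=\cdots=b_{j+f-2}=p-1$. In both parts we must show that every nonzero weight $w$ satisfies
\begin{equation}\label{eq:quasi}
(w-1)\bmod p^j\ \ge\ (d-1)\bmod p^j .
\end{equation}
By Lemma \ref{lem:maxweight}, $(\gamma-1)q^{k-1}\le d-1\le w-1<\gamma q^{k-1}$. This proves \eqref{eq:quasi} if $p^j\ge q^{k-1}$. So let $p^j<q^{k-1}$, and suppose that \eqref{eq:quasi} fails. Let $h$ be the highest position below $j$ in which the base-$p$ digits of $w-1$ and $d-1$ differ. The digit of $w-1$ in position $h$ is less than $b_h$; in particular $b_h\ge1$.

For any $L$ with $h<L\le j$, put $E=\sum_{t=h}^{L-1}b_tp^t$, and define $0\le i<p^L$ by $(q-1)i\equiv E\pmod{p^L}$. Thus
\[
(q-1)i=E+\beta p^L>0\qquad\text{with }0\le\beta\le q-2 .
\]
We claim that $i$ is admissible for $w$. By the choice of $h$, we have $E-w\equiv\theta\pmod{p^L}$ for some $0\le\theta<b_hp^h$. Hence $qi-w\equiv i+\theta\pmod{p^L}$. Also $p^h\mid i$, and the digit of $i$ in position $h$ is $p-b_h$. So there is no carry in the addition $i+\theta$, and the claim follows from Lucas' theorem.

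By Corollary \ref{cor:digit}, we reach a contradiction once $L$ is chosen so that $(q-1)i\preceq_p d-1$.

\textbf{Part 1.} If $h<j-1$, take $L=j-1$; this works because $\beta<q$. If $h=j-1$, take $L=j$. Then $i=p^{j-1}$, and $(q-1)p^{j-1}\preceq_p d-1$.

\textbf{Part 2.} Since $h\le l$, we have $b_h+\cdots+b_j\ge p-1$. Take the least $L>h$ with $b_h+\cdots+b_L\ge p-1$. Then $L\le j$ and $1\le b_h+\cdots+b_{L-1}\le p-1$. Reducing $E+\beta p^L$ modulo $p-1$ gives
\[
\beta=p-1-(b_h+\cdots+b_{L-1})\le b_L,
\]
as required.
\end{proof}

\subsection{An Explicit Bound over Prime Fields}

Let $q=p$, and write $w-d=u+\lambda p^{k-1}$ with $0\le u<p^{k-1}$. Read the base-$p$ digits of $D$ and $u$ from position $k-2$ down to position $0$, keeping a \textit{state} $\rho$ which is initially $p-1$. Let $\varepsilon$ and $\eta$ be the current digits of $D$ and $u$. Call the position \textit{costly} if $\varepsilon\le\min\{\rho,\eta-1\}$, and pass to the state
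\[
\rho'=\begin{cases}
\min\{\rho,\eta-1\}-\varepsilon,&\text{if the position is costly,}\\
p-1-\varepsilon+\min\{\rho,\eta\},&\text{otherwise.}
\end{cases}
\]
In both cases $0\le\rho'\le p-1$. Let $c(D,u)$ be the number of costly positions.

\begin{proposition}\label{prop:prime}
We have $g_p(k,d;w)\ge g_p(k,d)+c(D,u)+\lambda$.
\end{proposition}

\begin{proof}
For integers $K,x\ge0$ and $y$, put
\[
\kappa_K(x,y)=\max\left\{S_p(x+(p-1)i):\ 0\le i<p^K,\ p\nmid\tbinom{x-y+pi}{i}\right\}.
\]
We have $D-u\equiv-w\pmod{p^{k-1}}$. So by \eqref{eq:gi} it is enough to prove that $\kappa_{k-1}(D,u)\ge S_p(D)+(p-1)c(D,u)$. We use two inequalities, valid whenever the first arguments of $\kappa$ are nonnegative:
\begin{align}
\kappa_K(x+1,y)&\le\kappa_K(x,y)+1,\label{eq:k1}\\
\kappa_{K+1}(px+p-1+t,\,py+\eta)&\ge p-1+\kappa_K(x+t,y)\qquad(0\le t\le\eta<p).\label{eq:k2}
\end{align}
If $T^{(p-1)i}$ occurs in $\psi^{x-y+1}=\psi\cdot\psi^{x-y}$, then $(p-1)i=(p-1)i'+p^j-1$ for some $j\ge0$ and some $T^{(p-1)i'}$ occurring in $\psi^{x-y}$. Thus $i'\le i$ and $x+1+(p-1)i=x+(p-1)i'+p^j$. With Lemma \ref{lem:psi}, this gives \eqref{eq:k1}. For \eqref{eq:k2}, let $i'$ attain $\kappa_K(x+t,y)$ and take $i=pi'+t$. By Lucas' theorem the binomial coefficient to be tested is congruent to
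\[
\binom{x+t-y+pi'}{i'}\binom{p-1+t-\eta}{t}\not\equiv0\pmod p,
\]
and $px+p-1+t+(p-1)i=p\bigl(x+t+(p-1)i'\bigr)+p-1$.

After $K$ positions have been read, let $x$ and $y$ be the numbers formed by the digits of $D$ and $u$ read so far. Let $c$ be the number of costly positions so far, $\rho$ the state, and $\sigma=S_p(x)+(p-1)c$. We show by induction on $K$ that
\begin{equation}\label{eq:invariant}
\kappa_K(x+t,y)\ge\sigma+t\qquad(0\le t\le\rho).
\end{equation}
By \eqref{eq:k1}, only $t=\rho$ needs to be checked. For $K=0$ we have $\kappa_0(p-1,0)=p-1$. Let $(\varepsilon,\eta)$ be the next pair of digits. If the position is not costly, apply \eqref{eq:k2} with $t=\min\{\rho,\eta\}$ to get
\[
\kappa_{K+1}(px+\varepsilon+\rho',py+\eta)\ge p-1+\sigma+t=(\sigma+\varepsilon)+\rho'.
\]
If it is costly, let $t=\min\{\rho,\eta-1\}$ and apply \eqref{eq:k2} with $(x-1,t+1)$ in place of $(x,t)$. This gives
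\[
\kappa_{K+1}(px+\varepsilon+\rho',py+\eta)\ge p-1+\sigma+t=(\sigma+\varepsilon+p-1)+\rho'.
\]
So \eqref{eq:invariant} holds for all $K\le k-1$. Take $K=k-1$ and $t=0$.
\end{proof}

\section{The Geometric Constructions}\label{sec:geom}

\subsection{Excess Functions}

As in \cite{SS,BM}, we start from many copies of $\PG(k-1,q)$ and remove subspaces. We also allow subspaces to be added. It is convenient to record the effect on the weights directly.

Let $V$ be a finite-dimensional space over $\F_q$ with a distinguished vector $a\ne0$. For a subspace $W$ of codimension $t\ge1$, let $\chi_W$ be $q^{t-1}$ times the indicator function of $W$.

\begin{definition}
The \textit{type} of an integer combination $F=\sum_Wm_W\chi_W$ is the triple $\bigl(F(0),F(a),\sum_Wm_W\bigr)$. We call $F$ an \textit{excess function} if $F\ge0$ on $V$. It is \textit{$m$-covered} if its zeros lie in a union of $m$ linear hyperplanes, none of which contains $a$.
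\end{definition}

Types add when functions are added.

\begin{lemma}\label{lem:realize}
Suppose that $\F_q^k$ has an excess function of type $(D,u,\sigma)$ with $D<q^{k-1}$. Then for all large $d\equiv-D\pmod{q^{k-1}}$ there is an $[n,k,\ge d]_q$ code with a codeword of weight $d+u$, where
\[
n=g_q(k,d)+\frac{\sigma-S_q(D)}{q-1}.
\]
\end{lemma}

\begin{proof}
Let $F=\sum m_W\chi_W$ be the function, and write $d=\gamma q^{k-1}-D$. Give each point $P$ the multiplicity $\gamma-\sum_{W:\,P\subseteq W^\perp}m_W$, which is nonnegative for large $\gamma$. If $W$ has codimension $t$, then $W^\perp$ has $v_t$ points, and $q^{t-1}-\chi_W(y)$ of them lie outside $y^\perp$. So a vector $y\ne0$ gives the weight $\gamma q^{k-1}-D+F(y)=d+F(y)$. The length is $\gamma v_k-(qD-\sigma)/(q-1)$. Compare this with \eqref{eq:g}.
\end{proof}

For $0\le t\le k-2$ and $0\le x\le q$, there are excess functions on $\F_q^k$ of the types
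\begin{equation}\label{eq:basic}
(q^t,q^t,1),\qquad(q^t,0,1),\qquad(0,xq^t,q-1).
\end{equation}
For the first two, take $\chi_W$ with $W$ of codimension $t+1$, containing $a$ or not. For the third, take $K$ of codimension $t+2$ with $a\notin K$. Let $W_0=K+\langle a\rangle$, let $W_1\supset K$ be another subspace of codimension $t+1$, and use $x\chi_{W_0}+(q-x)\chi_{W_1}-\chi_K$.

\begin{remark}\label{rem:sharp}
Functions of the second type in \eqref{eq:basic} add up to one of type $(D,0,S_q(D))$. Add $s$ functions of the third type. We see that, for large $d$, every number $d+x_1q^{t_1}+\cdots+x_sq^{t_s}$ with $0\le x_j<q$ and $0\le t_j\le k-2$ is a weight of some $[g_q(k,d)+s,k,\ge d]_q$ code. So for $q=p$ and $k>e$, no residue can be removed from Theorem \ref{thm:defect}.
\end{remark}

The remaining constructions raise the dimension by one at each step, and we use the following notation in them. Let $O$ be a hyperplane of $V$ containing $a$. If $F$ is an excess function on $O$ of type $(x,y,\sigma)$, its \textit{lift} $\widehat F$ equals $qF$ on $O$ and $0$ elsewhere. It is an excess function on $V$ of type $(qx,qy,\sigma)$.

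Given hyperplanes $K_1,\ldots,K_m$ of $O$ not containing $a$, let $H_1,\ldots,H_q$ be the hyperplanes of $V$ through $K_1$ other than $O$. They cover $V\setminus O$. For $t\ge2$, let $H'_t$ be a hyperplane of $V$ with $H'_t\cap O=K_t$. None of the $H_t$ or $H'_t$ contains $a$. We write
\[
o=\chi_O,\qquad h_t=\chi_{H_t},\qquad h'_t=\chi_{H'_t},\qquad z=\chi_{K_1}.
\]
As functions on $V$, these have types $(1,1,1)$, $(1,0,1)$, $(1,0,1)$ and $(q,0,1)$, respectively.

\subsection{Sharpness of the Criterion over Prime Fields}

\begin{proof}[Proof of Theorem \ref{thm:quasi}, part 3]
The digits of $D$ are $D_t=p-1-b_t$ for $t\le k-2$. Put $m=b_j+2$. The hypotheses give $D_j\ge1$, $D_l+1\ge m$, and $D_t=p-1$ for $l<t<j$.

Start in dimension $k-j\ge2$, with the $p+1$ hyperplanes through a subspace of codimension $2$ not containing $a$. Add the indicators of $D_j$ of them, including the one through $a$. The sum has type $(D_j,1,D_j)$, and it is $m$-covered by the other hyperplanes of the pencil.

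Suppose that $F$ is an excess function on $O$ of type $(x,y,\sigma)$, which is $m$-covered by $K_1,\ldots,K_m$. Then
\[
\widehat F+h_1+\cdots+h_{p-1}
\]
has type $(px+p-1,py,\sigma+p-1)$ and is $m$-covered by $H_p,H'_2,\ldots,H'_m$. Also,
\[
\widehat F-o+(D_l+2-m)h_1+h'_2+\cdots+h'_m
\]
is nonnegative and has type $(px+D_l,py-1,\sigma+D_l)$.

Apply the first operation $j-l-1$ times, then the second once, and then lift $l$ times. We obtain an excess function in dimension $k$ of type
\[
\Bigl(\,\sum_{t=l}^jD_tp^t,\ p^j-p^l,\ \sum_{t=l}^jD_t\Bigr).
\]
For every other position $t$, add $D_t$ functions of type $(p^t,0,1)$. The type becomes $(D,p^j-p^l,S_p(D))$. Lemma \ref{lem:realize} gives a code of length $g_p(k,d)$ with a codeword of weight $w=d+p^j-p^l$. Its minimum distance is exactly $d$ by Theorem \ref{thm:griesmer}. Since $b_l\ne0$, this weight violates \eqref{eq:quasi}. There are finitely many values of $D$, so the threshold for $d$ depends only on $p$ and $k$.
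\end{proof}

\subsection{Binary and Ternary Codes}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The case $k=1$ is trivial. Let $k\ge2$, $q=p\in\{2,3\}$ and $w-d=u+\lambda p^{k-1}$ with $0\le u<p^{k-1}$. It suffices to construct an excess function on $\F_p^k$ of type
\begin{equation}\label{eq:target}
\bigl(D,\ u,\ S_p(D)+(p-1)c(D,u)\bigr).
\end{equation}
Indeed, we may add $\lambda$ functions of type $(0,p^{k-1},p-1)$, obtained from \eqref{eq:basic} with $t=k-2$ and $x=p$. Then Lemma \ref{lem:realize}, Proposition \ref{prop:prime} and Theorem \ref{thm:main} give, for large $d$,
\[
n_p(k,d;w)\le g_p(k,d)+c(D,u)+\lambda\le g_p(k,d;w)\le n_p(k,d;w).
\]
The last two inequalities hold for all $d$.

\medskip
\noindent\textbf{Case 1.} $p=2$. A position is costly exactly when $(\varepsilon,\eta)=(0,1)$, that is, when $d-1$ and $u$ both have digit $1$ there. For each position $t$ with $(\varepsilon,\eta)\ne(0,0)$, take from \eqref{eq:basic} a function of type $(\varepsilon2^t,\eta2^t,1)$. Their sum has type \eqref{eq:target}. For a Griesmer code, the lower bound forces $c(D,u)=\lambda=0$. Then there is no carry in $(d-1)+(w-d)$, so $\binom{w-1}{d-1}$ is odd.

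\medskip
\noindent\textbf{Case 2.} $p=3$. Let $x,y,\sigma,\rho$ be as in the proof of Proposition \ref{prop:prime}, after $K$ positions have been read. We prove by induction on $K$ that in dimension $K+1$:
\begin{enumerate}
\item[(i)] there is an excess function $F$ of type $(x,y,\sigma)$;
\item[(ii)] if $\rho\le1$, there is a $(\rho+2)$-covered excess function $R$ of type $(x,y+1,\sigma)$.
\end{enumerate}
For $K=0$ we have $\rho=2$, and we take $F=0$. Suppose that (i) and (ii) hold on $O$. If $\rho\le1$, let $K_1,\ldots,K_{\rho+2}$ be the hyperplanes covering the zeros of $R$. If $\rho=2$, let $K_1$ be any hyperplane of $O$ not containing $a$. Let $(\varepsilon,\eta)$ be the next pair of digits. The new triple is $(3x+\varepsilon,3y+\eta,\sigma')$, where $\sigma'=\sigma+\varepsilon+2$ at a costly position and $\sigma'=\sigma+\varepsilon$ otherwise.

For (i), take
\[
\begin{cases}
\widehat F+\eta o+(\varepsilon-\eta)h_1,&\text{if }\eta\le\varepsilon,\\
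\widehat F+\eta o+(3+\varepsilon-\eta)h_1-z,&\text{if the position is costly},\\
\widehat R-o+h_1+h'_2,&\text{if }(\varepsilon,\eta)=(1,2)\text{ and }\rho=0.
\end{cases}
\]
These cases are exhaustive. The last function is nonnegative because $\widehat R\ge3$ on $O\setminus(K_1\cup K_2)$.

For (ii), the table lists all cases with $\rho'\le1$. A star marks a costly position.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l|l}
(\varepsilon,\eta)&\rho&\rho'&\text{new function}&\text{hyperplanes covering its zeros}\\ \hline
(1,0)&\text{any}&1&\widehat F+o&H_1,H_2,H_3\\
(2,0)&\text{any}&0&\widehat F+o+h_1&H_2,H_3\\
(0,1)^*&\text{any}&0&\widehat F+2o+h_1-z&H_2,H_3\\
(2,1)&1,2&1&\widehat F+2o&H_1,H_2,H_3\\
(0,2)^*&1,2&1&\widehat F+3o-z&H_1,H_2,H_3\\
(1,2)^*&1,2&0&\widehat F+3o+h_1-z&H_2,H_3\\
(2,2)&0,1&\rho&\widehat R+h_1+h_2&H_3,H'_2,\ldots,H'_{\rho+2}\\
(1,1)&0&1&\widehat R-o+h_1+h'_2&H_2,H_3,H'_2\\
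(2,1)&0&0&\widehat R-o+h_1+h_2+h'_2&H_3,H'_2\\
(0,2)^*&0&0&\widehat R+h_1+h_2+h_3-z&H_3,H'_2\\
(1,2)&0&1&\widehat R+h_1&H_2,H_3,H'_2
\end{array}
\]
The lifts $\widehat F$ and $\widehat R$ have types $(3x,3y,\sigma)$ and $(3x,3y+3,\sigma)$. Hence each new function has type $(3x+\varepsilon,3y+\eta+1,\sigma')$. Nonnegativity and the last column follow from three facts: $O,H_1,H_2,H_3$ cover $V$; any two of them meet in $K_1$; and in the last five rows $\widehat R\ge3$ on $O\setminus(K_1\cup\cdots\cup K_{\rho+2})$.

This completes the induction. Statement (i) with $K=k-1$ gives \eqref{eq:target}.
\end{proof}

\section{Summary and Discussions}\label{sec:summary}

\subsection{Summary}

The Griesmer bound and Ward's divisibility statement both come from the digit-sum condition in Lemma \ref{lem:key}. The first uses the constant term of $\Psi$, and the second uses its parts of degree $(q-1)p^j$. Other parts of $\Psi$ restrict the weights of longer codes (Theorem \ref{thm:defect}) and of Griesmer codes whose minimum distance is not divisible (Theorem \ref{thm:quasi}). Over $\F_2$ and $\F_3$, for fixed $k$ and $w-d$ and large $d$, there is no further restriction on a single weight (Theorem \ref{thm:exact}).

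\subsection{Discussions}

One might expect Theorem \ref{thm:exact} to hold over every finite field. This is false.

\begin{proposition}\label{prop:eight}
If $d\equiv8\pmod{64}$, then $g_8(3,d;d+6)=g_8(3,d)<n_8(3,d;d+6)$.
\end{proposition}

\begin{proof}
Here $D=56$ and $-w\equiv50\pmod{64}$. By Lucas' theorem the admissible $i$ are $0,2,16,32,48$. The corresponding values of $D+7i$ are $56,70,168,280,392$, and each has octal digit sum $7$. The equality follows from \eqref{eq:gi}.

Suppose that an $[n,3,\ge d]_8$ code with $d=64\gamma-56$ and $n=g_8(3,d)=73\gamma-63$ has a word of weight $d+6$. It has no zero coordinate by Theorem \ref{thm:griesmer}, and its weights are even by Theorem \ref{thm:defect}. So $\mathcal K(\langle y\rangle)=(\wt(yG)-d)/2$ defines a multiset in $\PG(2,8)$. Its size is $(64n-73d)/2=28$, and some point $Q$ has multiplicity $3$. A line $P^\perp$ has multiplicity $\bigl(8(n-\M(P))-9d\bigr)/2$, which is a multiple of $4$.

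Call a point of multiplicity $t$ a $t$-point, and let $N_t$ be the number of $t$-points. The multiplicities of the nine lines through a $t$-point add up to $28+8t$. Hence every line through a $1$-point has multiplicity $4$, and between five and eight lines through $Q$ have multiplicity $4$. The latter lines correspond bijectively to the $1$-points. So $5\le N_1\le8$, no point has multiplicity above $3$, and
\[
N_1+2N_2+3N_3=28 .
\]
If $N_2=0$, then $N_1=7$, and a line through two $1$-points contains exactly four. This is impossible, since $\binom42\nmid\binom72$.

So let $X$ be a $2$-point. A line joining $X$ to a $1$-point contains exactly two $1$-points, and any other line through $X$ contains an even number of $3$-points. Thus $N_3$ is even. Each line through $X$ contains another point of $\mathcal K$, so
\[
9\le\frac{N_1}{2}+(N_2-1)+\frac{N_3}{2}=13-N_3 .
\]
Hence $N_3\in\{2,4\}$. If $N_3=4$, equality holds, and the $3$-points lie in pairs on two lines through $X$. The pairing determines $X$, so $N_2\le3$ and $N_1\ge10$, a contradiction. If $N_3=2$, let $Q'$ be the other $3$-point. By parity, each line through $Q$ other than $QQ'$ contains a $1$-point, and hence no $2$-point. So all $2$-points lie on $QQ'$. The eight other lines through $X$ then contain two $1$-points each, contradicting $N_1\le8$.
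\end{proof}

We have not determined $n_q(k,d;w)$ in general for any $q\ge4$, even for large $d$.

\begin{problem}
For which $q$ does $n_q(k,d;w)=g_q(k,d;w)$ hold whenever $d$ is large in terms of $k$ and $w-d$? The smallest undecided cases are $q=4,5,7$.
\end{problem}

\end{document}
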